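\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Remarks}[equation]{Remarks}
\newtheorem*{Main}{Theorem}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\def\la{\langle}
\def\ra{\rangle}
\def\fA{\mathfrak A}
\def\fc{\mathfrak c}
\def\fs{\mathfrak s}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cT{\mathcal T}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}

\begin{document}

\title{Covers for classical $p$-adic groups\\ in arbitrary residual characteristic}
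\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a symplectic, special orthogonal or unitary group over any nonarchimedean local field, the case $p=2$ included. We show that if a supercuspidal representation of a Levi subgroup has a type, then it has a type which admits a $G$-cover. This gives types, with no hypothesis, for all Bernstein components supported on a Siegel Levi subgroup or on a Levi subgroup of one. For the remaining components it reduces the existence of types to the supercuspidal case.
\end{abstract}

\section*{Introduction}

Let $G$ be a connected reductive group over a nonarchimedean local field of residual characteristic $p$. Its smooth complex representations fall into Bernstein components, indexed by inertial classes $\fs=[M,\pi]_G$. Bushnell and Kutzko \cite{BK1} approach such a component in two steps: find a type for $[M,\pi]_M$, and then find a $G$-cover of it. The cover is an $\fs$-type, and the component is equivalent to the category of modules over its Hecke algebra. This paper concerns the second step, for classical groups.

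Suppose first that $p$ is odd. For a self-dual $\pi$ on the Siegel Levi subgroup, covers were constructed by Blondel \cite{B2} for symplectic groups and by Goldberg, Kutzko and Stevens \cite{GKS} for quasi-split classical groups. Miyauchi and Stevens \cite{MS}, building on \cite{S,D}, then treated all inertial classes, and Skodlerack and Ye \cite{SY} have extended this to quaternionic forms. These constructions descend characters from a general linear group by an involution, through square roots or the Glauberman correspondence, and neither device is available when $p=2$. For $p=2$ there are covers in level zero \cite{Mo,MP} and for the tame data of Kim and Yu \cite{KY}, and Dat's parahoric induction \cite{D} gives types when $M$ is a minimal Levi subgroup. We know of no general result beyond these, even for the Siegel Levi subgroup of $\mathrm{Sp}_4(\mathbb Q_2)$.

We remove the restriction on $p$. Let $G$ be a symplectic, special orthogonal or unitary group, not necessarily quasi-split, over a local field of any characteristic. A Levi subgroup and an irreducible supercuspidal representation of it have the form
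$$
M=\GL_{n_1}(F)\times\dots\times\GL_{n_k}(F)\times G_0,\qquad \pi=\pi_1\otimes\dots\otimes\pi_k\otimes\pi_0,
$$
where $G_0$ is a classical group with compact centre. For $i\ge1$, let $(J_i,\lambda_i)$ be a maximal simple type \cite{BK} in $\pi_i$.

\begin{Main}
If $\pi_0$ has a type, then it has a type $(J_0,\lambda_0)$ such that $\bigl(\prod_{i=0}^kJ_i,\bigotimes_{i=0}^k\lambda_i\bigr)$ has a $G$-cover. In particular, $[M,\pi]_G$ has a type.
\end{Main}

The hypothesis is necessary, since without it $[M,\pi]_M$ has no type to cover. It holds automatically if $G_0$ has Witt index at most one. In particular, the main theorem of \cite{GKS} holds for every $p$, and without self-duality (Corollary~\ref{cor}). We do not prove that every supercuspidal representation of a classical group has a type when $p=2$. By the theorem, that is the only obstacle left to the existence of types for all Bernstein components of these groups.

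\medskip

The contents are as follows. In \S\ref{S1} we fix notation, recall Dat's induction for groups with an Iwahori decomposition, and collect what we need about simple characters of general linear groups. Semisimple characters are not used. In their place we study, in \S\ref{S2.1}, the unipotent elements which fix certain representations of pro-$p$ groups. These ``null elements'' behave like the morphisms of an additive category. In \S\ref{S2.2} we choose the type for $\pi_0$ by maximizing a functional, which forces the null elements to pair nondegenerately. In \S\ref{S2.3} we deduce that a certain averaging operator is injective across a wall of the building, and in \S\ref{S2.4} we construct the cover.

The strategy of moving along a line in the building, and of using the argument of Howlett and Lehrer \cite{HL} at each wall, is Dat's \cite{D}; for classical groups he applied it to semisimple characters, with $p$ odd. The recognition of covers by injectivity of the Jacquet map is due to Blondel \cite{B1}. Lemma~\ref{polar} adapts the usual proof that $p$-groups are monomial.

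\section{Preliminaries}\label{S1}

Let $F$ be a nonarchimedean local field, with $\val(F^\times)=\bZ$. Let $x\mapsto\bar x$ be an automorphism of $F$ of order at most two, with fixed field $F_0$. For a compact group $A$ we write $e_A$ for the projection onto $A$-fixed vectors. For an irreducible representation $\lambda$ of a compact group, $e_\lambda$ is the isotypic projection.

\subsection{Classical groups}\label{S1.1}

We fix one of three cases: $F=F_0$, $\epsilon=-1$, $\Lambda=F$ (symplectic); $F=F_0$, $\epsilon=1$, $\Lambda=0$ (orthogonal); or $F\ne F_0$, $\epsilon=1$, $\Lambda=\{x-\bar x\}$ (unitary). A \emph{space} is a finite-dimensional $F$-vector space $V$ with forms
$$
h(x,y)=f(x,y)+\epsilon\overline{f(y,x)},\qquad q(x)=f(x,x)\in F/\Lambda,
$$
for some sesquilinear form $f$. We assume $h$ nondegenerate, except that for odd-dimensional orthogonal spaces in characteristic two it has a one-dimensional radical, on which $q\neq0$. We write $G(V)$ for the group of $F_0$-points of the identity component of the isometry group of $(h,q)$. A subspace is \emph{isotropic} if $h$ and $q$ vanish on it.

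Norms $\alpha$ on vector spaces are written additively, and $\gr V$ is the associated graded space. The \emph{degree} of a linear map $c$ of normed spaces is $\inf_x(\alpha(cx)-\alpha(x))$. We write $c\equiv c'$ if $c-c'$ has positive degree. As in \cite{BT}, we consider norms on a space $V$ which satisfy
$$
\val h(x,y)\ge\alpha(x)+\alpha(y),\qquad \val q(x)\ge2\alpha(x),
$$
where the valuation of a class is the supremum over its representatives. We call these norms \emph{admissible}; they need not be maximal. Every norm becomes admissible after subtracting a constant.

Let $G$ be $G(V)$, with an admissible norm on $V$, or $\GL(V)$, with any norm. Let $K=K(V)$ be the stabilizer of the norm in $G$. For $r>0$, let $K_r$ and $K_{r+}$ be defined by $\deg(g-1)\ge r$ and $\deg(g-1)>r$, and put $K^+=K_{0+}$.

A \emph{splitting} is a decomposition of $V$ such that the norm is the minimum of its restrictions to the summands. For $G(V)$ we require it to have the form
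$$
V=\textstyle\bigoplus_iW_i\oplus X\oplus\bigoplus_iW_i^\vee,
$$
where $W_i,W_i^\vee$ are isotropic, in duality under $h$, carry dual norms, and are orthogonal to the other summands. A splitting defines a split torus, acting by scalars on the $W_i$, whose centralizer $M$ is a Levi subgroup. Each real cocharacter $\nu$ of this torus gives a parabolic subgroup $P_\nu=M_\nu U_\nu$, and each ray $\rho$ spanned by a root gives a root group $U_\rho$. We write $U_Y$ for the unipotent radical of the stabilizer of a subspace $Y$ (isotropic, if $G=G(V)$).

By block triangular factorization, $K_r$ is the product of $K_r\cap M$ and the $K_r\cap U_\rho$, uniquely and in any order. Call an open subgroup $H$ of $(K\cap M)K^+$ \emph{decomposed} if it is the product of $H\cap M$ and the groups $H_\rho=H\cap U_\rho$ in some order. By uniqueness, each $H\cap K_r$ is then decomposed. Since $[K^+,K_r]\subset K_{r+}$, successive approximation shows that the order is immaterial. So $H$ has an Iwahori decomposition for every $\nu$.

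Suppose $V=W\oplus X\oplus W^\vee$, and let $\dagger$ denote adjoints with respect to $h$. A \emph{pair on $W$} consists of maps $v:W\to X$ and $s:W\to W^\vee$ with
$$
s+s^\dagger+v^\dagger v=0,\qquad q(v\xi)+h(\xi,s\xi)=0\quad(\xi\in W).
$$
Pairs parametrize $U_{W^\vee}$: the element $a(v,s)$ sends $\xi\in W$ to $\xi+v\xi+s\xi$, sends $x\in X$ to $x-v^\dagger x$, and fixes $W^\vee$. It lies in $K$, respectively $K^+$, if and only if $v$ and $s$ have degree $\ge0$, respectively $>0$. The group law is
\begin{equation}\label{law}
(v,s)(v',s')=(v+v',\,s+s'-v^\dagger v'),\qquad (v,s)^{-1}=(-v,s^\dagger).
\end{equation}
The \emph{pull-back} of $(v,s)$ by $c:W'\to W$ is the pair $(vc,c^\dagger sc)$ on $W'$. In the same way, pairs on $W^\vee$ give the elements $b(v,s)$ of $U_W$.

\subsection{Iwahori decompositions}\label{S1.2}

Let $H=BH_MA$ be a compact open subgroup with an Iwahori decomposition, where $A=H\cap U_\nu$, $B=H\cap U_{-\nu}$ and $H_M=H\cap M_\nu$. Let $z(A,B)$ be the probability distribution of the $H_M$-component of $ab\in BH_MA$, for $(a,b)\in A\times B$. It commutes with every element of $M_\nu$ which normalizes $A$ and $B$. The next lemma is essentially in \cite[\S2]{D} and \cite{CMO}.

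\begin{Lemma}\label{Dat}
The map $\tau\mapsto\tau^A$ is a bijection from the irreducible representations of $H$ with $\tau^A\ne0\ne\tau^B$ to the irreducible representations of $H_M$. For such $\tau$, the map $e_B:\tau^A\to\tau^B$ is an isomorphism. If $I$ denotes the inverse bijection, then $z(A,B)$ acts on $\eta$ as the scalar $\dim\eta/\dim I(\eta)$.
\end{Lemma}

\begin{proof}
For irreducible $\tau$ we have
$$
\Hom_{\mathbb C}(\tau^A,\tau^B)=e_B\,\tau(C^\infty(H))\,e_A=\tau(C^\infty(H_M))\,e_Be_A .
$$
If this is nonzero, then $e_B:\tau^A\to\tau^B$ is bijective and $\tau^B$ is irreducible. Each $\tau$ with $\tau^A\simeq\tau^B\simeq\eta$ contributes $(\dim\eta)^2$ to the dimension of $e_Be_\eta C^\infty(H)e_A$, which is at most $(\dim\eta)^2$. So there is at most one such $\tau$. Since $(e_Be_A)^2=z(A,B)e_Be_A$, the trace of $e_Be_\eta e_A$ on it is $\eta(z(A,B))\dim\eta$. The function $e_Be_\eta e_A$ takes the value $(\dim\eta)^2$ at $1$, so the Plancherel formula gives the existence of $\tau$ and the last assertion.
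\end{proof}

Fix Haar measures on $U_{\pm\nu}$ for which compact open subgroups have volume a power of $p$, and put
$$
\mu(A,B)=\vol(A)\vol(B)\,\eta(z(A,B)).
$$
This number does not change if we replace $\eta$ by an irreducible representation, containing $\eta$, of a larger subgroup of $M_\nu$ which normalizes $A$ and $B$. If $H\subset H'=B'H_MA$, then $I^{H'}(\eta)$ occurs in $\Ind_H^{H'}I^H(\eta)$, so
\begin{equation}\label{mono}
\mu(A,B)\le\mu(A,B').
\end{equation}

\begin{Lemma}\label{polar}
Let $H$ be decomposed for a splitting with Levi subgroup $M$, and let $\tau$ be an irreducible representation of $H$. Let $\Sigma$ be a set of cocharacters such that every root is positive on some $\nu\in\Sigma$, and suppose $\tau^{H\cap U_\nu}\ne0$ for all $\nu\in\Sigma$. Then:
\begin{enumerate}
\item $\tau=\Ind_J^H\lambda$, with $J$ decomposed and $\lambda$ trivial on every $J_\rho$;
\item $e_{H\cap U_\nu}e_{H\cap U_{\nu'}}$ is nonzero on $\tau$, for all $\nu,\nu'$.
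\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We use induction on $\dim\tau$. If some $H_\rho$ acts nontrivially, choose $r$ maximal such that some group $C=H_\rho\cap K_r$ acts nontrivially. Put $Z=H\cap K_{r+}$ and $Z_M=Z\cap M$. The groups $Z_\sigma$ act trivially, so $\tau(Z)=\tau(Z_M)$. Since $[Z_M,H_\sigma]\subset Z_\sigma$, this group commutes with every $\tau(H_\sigma)$. Let $Z_0\subset Z_M$ be the preimage of its centre. Then $\tau(Z_0)$ is abelian and normal in $\tau(H)$.

\emph{Case 1: $\tau(Z_0)$ is not scalar.} Let $\tau_1$ be any eigenspace of $Z_0$, and $H_1$ its stabilizer. Then $H_1$ contains every $H_\sigma$, so it is decomposed and $H=(H\cap M)H_1$.

\emph{Case 2: $\tau(Z_0)$ is scalar.} For $g\in H_\sigma$ and $c\in C$, the commutator $[g,c]$ lies in $Z$, and its image commutes with $\tau(Z_M)$. So it acts as a scalar. If $\sigma\ne-\rho$, it lies in some $Z\cap U_\nu$ and acts trivially. Hence $\mathbb C^\times\tau(C)$ is abelian and normalized by $\tau(H)$. The space $\tau_1=\tau^C$ is nonzero by hypothesis, and is a proper eigenspace of this group. Its stabilizer $H_1$ contains $H\cap M$ and the $H_\sigma$ with $\sigma\ne-\rho$. So $H_1$ is decomposed and $H=H_{-\rho}H_1$.

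In both cases $\tau=\Ind_{H_1}^H\tau_1$. Let $\nu\in\Sigma$. If we are in Case 2 and $\rho$ is positive on $\nu$, then $\tau^{H\cap U_\nu}\subset\tau_1$. Otherwise $H=(H\cap P_\nu)H_1$. Then some vector fixed by $H\cap U_\nu$ has a nonzero component in $\tau_1$, and this component is fixed by $H_1\cap U_\nu$. So the inductive hypothesis applies to $\tau_1$.

(ii) Let $u\in H\cap U_\nu$ and $u'\in H\cap U_{\nu'}$. Then $uu'$ is a product of elements of distinct root groups. If it lies in $J$, then so does each factor, and $\lambda(uu')=1$. So for a unit vector $x\in\lambda\subset\tau$, the number $\la e_{H\cap U_\nu}e_{H\cap U_{\nu'}}x,x\ra$ is the probability that $uu'\in J$, which is positive.
\end{proof}

We call a representation as in Lemma~\ref{polar} \emph{split} for the given splitting. For $\nu,\nu'$ with centralizer $M$, the map $e_{H\cap U_\nu}:\tau^{H\cap U_{\nu'}}\to\tau^{H\cap U_\nu}$ is then an isomorphism, by (ii) and Lemma~\ref{Dat}. Thus, for decomposed $H$, the map $I$ does not depend on the choice of parabolic subgroup, and it can be computed in stages through any $M_\nu$.

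Now fix $\nu$ and put $A=K\cap U_\nu$ and $B=K\cap U_{-\nu}$. Let $A^+,B^+,M^+$ be the intersections of $K^+$ with $U_\nu,U_{-\nu},M_\nu$. Let $\eta$ be an irreducible representation of $M^+$, let $\tau=I(\eta)$ be the corresponding representation of $K^+$, and let $S$ be the stabilizer of the class of $\tau$ in $K$.

\begin{Lemma}\label{stab}
\begin{enumerate}
\item Let $a\in A$, $b\in B$ and $m\in K\cap M_\nu$. Then $bma\in S$ if and only if $a,b\in S$ and $m$ fixes $\eta$.
\item For a group $A^+\subset A'\subset A$, we have $\mu(A',B^+)=[S\cap A':A^+]\,\mu(A^+,B^+)$. The same holds with $A$ and $B$ interchanged.
\end{enumerate}
\end{Lemma}

\begin{proof}
The group $A$ normalizes $A^+$ and centralizes $M^+A^+/A^+$. So $({}^a\tau)^{A^+}\simeq\eta$ for $a\in A$, and likewise for $B$.

(i) If ${}^{ma}\tau\simeq{}^{b^{-1}}\tau$, the $A^+$-fixed vectors of this representation form ${}^m\eta$, and its $B^+$-fixed vectors form $\eta$. By Lemma~\ref{Dat}, it is $\tau$ and ${}^m\eta\simeq\eta$. The assertion follows.

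(ii) Let $\tau'=I(\eta)$ on the group $K^+A'=B^+M^+A'$. Its $K^+$-constituents are conjugate under $A'$, so they all have $A^+$-fixed vectors. Since $\tau'^{B^+}\simeq\eta$, one of them is $\tau$, with multiplicity one. Hence $\dim\tau'=[A':S\cap A']\dim\tau$, and we apply Lemma~\ref{Dat}.
\end{proof}

\subsection{Supercuspidal representations of general linear groups}\label{S1.3}

Let $(J_W,\lambda_W)$ be a maximal simple type in an irreducible supercuspidal representation of $\GL(W)$. It comes from a simple stratum $[\fA,n,0,\beta]$ and a simple character $\theta$ of $H^1_W$, where we write $H_W^m=H^m(\beta,\fA)$ and $J_W^m=J^m(\beta,\fA)$. Put $E=F[\beta]$. The order $\fc=\fA\cap\End_E(W)$ is maximal, and $J_W=\fc^\times J^1_W$. In level zero we take $E=F$, $H^m_W=J^m_W=U^m(\fA)$ and $\theta=1$.

The lattice chain of $\fA$ gives a norm $\omega$ on $W$, with set of values $e(E/F)^{-1}\bZ$, for which $K(W)=U(\fA)$ and $K^+(W)=U^1(\fA)$. We use the following facts.
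\begin{enumerate}
\item[(a)] The character $\theta$ is normalized by $E^\times J_W$, and its intertwining is $J^1_W\GL_E(W)J^1_W$ \cite[3.3.1, 3.3.2]{BK}.
\item[(b)] For $m\ge1$, the pairing $\theta([x,y])$ on $J_W^m/H_W^m$ is nondegenerate \cite[3.4.1]{BK}.
\item[(c)] For a splitting of $W$ given by idempotents of $\fc$, the group $H^1_W$ has Iwahori decompositions, $\theta$ is trivial on the unipotent parts, and on each diagonal block it restricts to its transfer (\cite[5.2]{BK2}, \cite[\S5.2]{S}).
\item[(d)] The pair $(J_W,\lambda_W)$ is a type, $\lambda_W|_{H^1_W}$ is a multiple of $\theta$, and $\lambda_W$ has intertwining $E^\times J_W$ \cite[\S6.2]{BK}.
\end{enumerate}
By (a) and (b), there is a unique irreducible representation $\eta_W$ of $K^+(W)$ containing $\theta$, and its stabilizer in $K(W)$ is $\fc^\times K^+(W)$. By (d), $\tilde\lambda_W=\Ind_{J_W}^{K(W)}\lambda_W$ is irreducible. It is a type, and it contains $\eta_W$.

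\begin{Lemma}\label{GL}
\begin{enumerate}
\item The representation $\eta_W$ is split for every splitting given by idempotents of $\fc$.
\item The stabilizer of $I(\eta_W\otimes\eta_W)$ in $K(W\oplus W)$ is $\GL_2(\fc)K^+(W\oplus W)$.
\item Let $J_W\subset H\subset K(W)$, put $\lambda_H=\Ind_{J_W}^H\lambda_W$, and let $m\ge1$. If $x\in H\cap U^m(\fA)$ and $\lambda_H(x)$ commutes with $\lambda_H(H\cap U^m(\fA))$, then $x\in H^m_W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The representation $\Ind_{H^1_W}^{K^+}\theta$ is $\eta_W$-isotypic. By (c) and Mackey's formula, it has vectors fixed by each $K^+\cap U_\nu$. This proves (i). Facts (a)--(c) also hold for the transfer $\theta'$ of $\theta$ to $W\oplus W$. The same argument identifies the irreducible representation of $K^+(W\oplus W)$ containing $\theta'$ with $I(\eta_W\otimes\eta_W)$, and (ii) follows from (a).

In (iii), the element $x$ intertwines $\theta|_{H^m_W}$. We claim that any $x\in U^m(\fA)$ with this property lies in $J^m_W$. This is trivial if $E=F$, so suppose $E\neq F$ and put $r=-k_0(\beta,\fA)$. If $m\le\lfloor r/2\rfloor+1$, the intertwining of $\theta|_{H^m_W}$ is still $J^1_W\GL_E(W)J^1_W$, by \cite[3.3.2, 3.1.10]{BK}, and the claim follows. Suppose $m$ is larger. If $\beta$ is minimal, then $J_W^m=U^m(\fA)$. Otherwise, let $[\fA,n,r,\gamma]$ be a simple stratum equivalent to $[\fA,n,r,\beta]$. By their definitions \cite[3.1.7, 3.1.8, 3.2.3]{BK}, the groups $H^m$ and $J^m$ are the same for $\beta$ and $\gamma$, and $\theta|_{H^m_W}$ differs from a simple character for $\gamma$ by the character $\psi_{\beta-\gamma}$ of $U^m(\fA)$. The claim follows by induction on $[E:F]$. Finally $\theta([x,J_W^m])=1$, so $x\in H_W^m$ by (b).
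\end{proof}

\section{Covers}\label{S2}

\subsection{Null elements}\label{S2.1}

A \emph{linear object} is a normed vector space $W$ with an irreducible representation $\eta$ of $K^+(W)$. Its dual $W^\vee$ is a linear object by transport of structure along $g\mapsto(g^\dagger)^{-1}$. For $t\in\bR$, we obtain an object $W(t)$ by subtracting $t$ from the norm. We also fix a space $X$ with an admissible norm and an irreducible representation $\eta_X$ of $K^+(X)$. We equip $W\oplus W'$ with the representation $I(\eta\otimes\eta')$, and $W\oplus X\oplus W^\vee$ with $I(\eta\otimes\eta_X)$.

A map $c:W\to W'$ of degree $\ge0$ is \emph{null} if $1+c\in K(W\oplus W')$ fixes $I(\eta\otimes\eta')$. A pair $(v,s)$ on $W$, of degree $\ge0$, is \emph{null} if $a(v,s)$ fixes $I(\eta\otimes\eta_X)$. These conditions depend only on classes modulo $\equiv$. By Lemma~\ref{stab}(i) and the transitivity of $I$, they can be tested in any larger direct sum. Null pairs on $W$ form a group.

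\begin{Lemma}\label{null}
\begin{enumerate}
\item Sums, composites and adjoints of null maps are null.
\item If $(v,s)$ and $(v',s')$ are null pairs on $W$ and $W'$, then $v^\dagger v'$ is null. The pull-back of a null pair by a null map is null.
\item Suppose the identity of $W$ is null. If $(v,s)$ is a null pair on $W$, then $s$ is null. If $\gamma:W\to W^\vee$ is null, then so is $(0,\gamma-\gamma^\dagger)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Sums and adjoints are clear. For composites, $1+c'c$ is the commutator of $1+c'$ and $1+c$ in $K(W\oplus W'\oplus W'')$.

Consider a pair on $W\oplus W'$, with blocks $v_i$ and $s_{ij}$. By \eqref{law}, its element factors as $a(v_1,s_{11})\,x\,a(v_2,s_{22})$, where $x$ is the element $1+s_{21}$ of the Levi factor $\GL(W\oplus W'^\vee)$. Apply Lemma~\ref{stab}(i) to a cocharacter with opposite weights on $W$ and $W'$. We find that the pair is null if and only if the two pairs $(v_i,s_{ii})$ and the map $s_{21}$ are null. By symmetry, we may use $s_{12}$ in place of $s_{21}$.

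The product of $(v,s)$ and $(v',s')$ has $s_{12}=-v^\dagger v'$, so this map is null. If $c:W'\to W$ is null, conjugation shows that pull-back by the automorphism $1+c$ of $W\oplus W'$ preserves null pairs. Starting from $(v,s)$, supported on $W$, we get a null pair with second diagonal block $(vc,c^\dagger sc)$ and with $s_{12}=sc$. This proves (ii) and, with $W'=W$ and $c=1$, the first part of (iii). For the second part, start instead from the pair with $v_i=0$, $s_{ii}=0$ and $s_{21}=\gamma$.
\end{proof}

We call \emph{simple} the objects $(W,\omega,\eta_W)$ of \S\ref{S1.3}, together with their shifts and duals; Lemma~\ref{GL} passes to these by transport of structure. Let $W$ be simple. By Lemma~\ref{GL}(ii), the classes of null endomorphisms of $W$ form the matrix algebra $\fc/\varpi_E\fc$. Powers of $\varpi_E$ give isomorphisms of objects $W(t)\simeq W$ for $t\in e(E/F)^{-1}\bZ$, and for other $t$ every map $W(t)\to W$ of degree $\ge0$ is $\equiv0$. So the null maps $W(t)\to W$ together make up $\gr\End_E(W)$, which leaves no proper nonzero graded subspace of $\gr W$ stable.

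\begin{Lemma}\label{regular}
Let $W,W'$ be simple and let $c:W\to W'$ be null. There is a null map $d:W'\to W$ with $cdc\equiv c$ and $dcd\equiv d$.
\end{Lemma}

\begin{proof}
Suppose $c\not\equiv0$. Consider the number $\mu(A^+,B^+)$ attached to $W(t)\oplus W'$, for $t$ outside the discrete set where $A\neq A^+$ or $B\ne B^+$. It has period $1$ in $t$, by conjugation by $\varpi_F\in\GL(W)$. By Lemma~\ref{stab}(ii), at each exceptional $t$ it jumps by the ratio of the numbers of null classes $W(t)\to W'$ and $W'\to W(t)$. The product of the jumps over a period is $1$. So there is a nonzero null class $W'(t)\to W$, for some $t$.

The images of all such classes span a subspace stable under $\gr\End_E(W)$, so they span $\gr W$. Hence $cd\not\equiv0$ for some null $d:W'(t)\to W$. This forces $W'(t)\simeq W'$, so we may take $t=0$.

Let $R$ be the finite ring of $2\times2$ matrices of null classes between $W$ and $W'$. Its diagonal blocks are simple rings, so its Jacobson radical has zero diagonal blocks. By what we have just shown, and by symmetry, the radical has zero off-diagonal blocks too. Thus $R$ is semisimple, and the assertion follows.
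\end{proof}

\subsection{Choice of the type for $\pi_0$}\label{S2.2}

We now take up the notation of the Theorem. We have $G=G(V)$, and $M$ is the stabilizer of a decomposition $V=\bigoplus W_i\oplus X\oplus\bigoplus W_i^\vee$. The space $X$ is not a split orthogonal plane, and $G_0=G(X)$. The types $(J_i,\lambda_i)$ make the $W_i$ into simple objects, with norms $\omega_i$ and representations $\eta_i$. Let $\cW$ be the set of all $W_i(t)$ and their duals.

Let $\cT$ be the set of pairs $(\alpha,\lambda_X)$, where $\alpha$ is an admissible norm on $X$ and $\lambda_X$ is an irreducible representation of its stabilizer $K(\alpha)\subset G_0$ which is a type for $\pi_0$. This means that $\lambda_X$ occurs in $\pi_0$ and in no other irreducible representation. Every compact subgroup fixes an admissible norm, and an irreducible constituent of a representation induced from a type is again a type. So $\cT$ is nonempty, by hypothesis.

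Given $(\alpha,\lambda_X)$, choose an irreducible constituent $\eta_X$ of $\lambda_X|_{K^+(\alpha)}$, and use it to define null pairs. Call a null pair $(v,s)$ on $W\in\cW$ \emph{radical} if $s\equiv0$ and $v'^\dagger v\equiv0$ for every null pair $(v',s')$ on every $W'\in\cW$.

\begin{Proposition}\label{optimal}
There exists $(\alpha,\lambda_X)\in\cT$ for which every radical pair has $v\equiv0$.
\end{Proposition}

\begin{proof}
\emph{Step 1: a functional.} Choose $N\ge1$ such that all the $\omega_i$ take values in $\frac1N\bZ$. Call $t$ \emph{critical} if it lies in $\frac1{2N}\bZ$ or in $\pm\alpha(X\setminus0)+\frac1N\bZ$. In the group of $W_i(t)\oplus X\oplus W_i(t)^\vee$, let $A(t)=K\cap U_{W_i^\vee}$ and $B(t)=K\cap U_{W_i}$. The first group increases with $t$ and the second decreases. Away from critical points they are locally constant and contained in $K^+$. Put
$$
\Phi(\alpha,\lambda_X)=\sum_{i=1}^k\int_0^1\log_p\mu(A(t),B(t))\,dt,
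$$
where $\mu$ is computed with $\eta_i\otimes\eta_X$, or equivalently with $\eta_i\otimes\lambda_X$, and the Haar measures do not depend on $\alpha$. The integrands are integer-valued, and of period $1$.

By nondegeneracy of the form, the volume of the lattice $\{\alpha\ge0\}$ is bounded above independently of the admissible norm $\alpha$. Since $\mu(A,B)\le\vol(A)\vol(B)$, it follows that $\Phi$ is bounded above.

\emph{Step 2: $\Phi$ attains its supremum.} Let $\Gamma$ be the group generated by $t\mapsto-t$ and $t\mapsto t+\frac1N$. It preserves the set of critical points. Let $0=c_0<\dots<c_l=\frac1{2N}$ be those in its fundamental domain. Let $\varphi_j:\bR\to\bR$ be the nondecreasing $\Gamma$-equivariant map which sends $[c_{j-1},c_j]$ affinely onto $[0,\frac1{2N}]$ and is constant on the other intervals $[c_{j'-1},c_{j'}]$.

For $n\in\bZ$, the inequality $x+y\le n$ implies $\varphi_j(x)+\varphi_j(y)\le n$. So $\varphi_j\circ\alpha$ is an admissible norm. It is fixed by $K(\alpha)$ and takes values in $\frac1{2N}\bZ$. Let $\lambda_X^{(j)}$ be an irreducible representation of its stabilizer containing $\lambda_X$. For $t\in\Gamma\cdot(c_{j-1},c_j)$, the groups $A(t),B(t)$ for $\alpha$ are the groups $A(\varphi_j(t)),B(\varphi_j(t))$ for $\varphi_j\circ\alpha$, and they have the same $\mu$. Hence
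$$
\Phi(\alpha,\lambda_X)=\sum_j2N(c_j-c_{j-1})\,\Phi(\varphi_j\circ\alpha,\lambda_X^{(j)}).
$$
This is a convex combination of values of $\Phi$ which lie in $\frac1{2N}\bZ$. So the supremum is attained.

Let $s_A(t)$ and $s_B(t)$ be the numbers of classes of null pairs on $W_i(t)$ and on its dual. They do not depend on the choice of $\eta_X$. Among the maximizers of $\Phi$, choose one for which the integer
$$
n(\alpha,\lambda_X)=\prod_i\prod_{t\in\bR/\bZ}s_A(t)s_B(t)
$$
is least. We show that it has the required property.

\emph{Step 3: moving the norm.} Let $\mathcal R\subset\gr X$ be the span of the images of $\gr v$, for all radical pairs $(v,s)$, and suppose $\mathcal R\ne0$. For every null pair $(v',s')$, the image of $\gr v'$ lies in $\mathcal R^\perp$; in particular $\mathcal R\subset\mathcal R^\perp$. Since radical pairs have $s\equiv0$, we also have $\val q(x)>2\alpha(x)$ whenever the leading term of $x$ lies in $\mathcal R$.

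For $\delta>0$, define $\alpha'(x)$ to be $\alpha(x)+\delta$, $\alpha(x)$ or $\alpha(x)-\delta$, according as the leading term of $x$ lies in $\mathcal R$, in $\mathcal R^\perp\setminus\mathcal R$, or outside $\mathcal R^\perp$. The values of $\alpha$ are discrete, so for small $\delta$ this is an admissible norm. Moreover $K(\alpha')$ is the stabilizer of $\mathcal R$ in $K(\alpha)$, and $K^+(\alpha)\subset K^+(\alpha')$. The stabilizer of $\eta_X$ in $K(\alpha)$ preserves $\mathcal R$. By Clifford theory, $\lambda_X$ is induced from a representation $\lambda_X'$ of $K(\alpha')$ containing $\eta_X$. Thus $(\alpha',\lambda_X')\in\cT$.

Fix $i$ and a critical point $t_0$ for $\alpha$, and let $A,A^+,B,B^+,S$ be the groups for $\alpha$ at $t_0$. Put
$$
A_1=\{a(v,s)\in A: s\equiv0,\ \im\gr v\subset\mathcal R\},\qquad
A_2=\{a(v,s)\in A:\im\gr v\subset\mathcal R^\perp\},
$$
and define $B_1\subset B_2\subset B$ likewise. Near $t_0$, the pair $(A(t),B(t))$ for $\alpha$ is $(A^+,B)$ to the left and $(A,B^+)$ to the right. For $\alpha'$ it is successively
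$$
(A^+,B),\quad(A_1,B_2),\quad(A_2,B_1),\quad(A,B^+),
$$
with changes at $t_0-\delta$, $t_0$ and $t_0+\delta$. All the numbers $\mu$ below can be computed with $\eta_i\otimes\lambda'_X$. We write $s'_A,s'_B$ for the numbers of null classes for $\alpha'$.

Since $S\cap A\subset A_2$, Lemma~\ref{stab}(ii) for $\alpha$ gives $\mu(A_2,B^+)=\mu(A,B^+)$. The same lemma for $\alpha'$, at $t_0+\delta$, now gives
$$
s_A'(t_0+\delta)=1,\qquad \mu(A_2,B_1)=s'_B(t_0+\delta)\,\mu(A,B^+).
$$
Symmetric statements hold at $t_0-\delta$. So no integrand decreases on passing from $\alpha$ to $\alpha'$. By maximality, $\Phi(\alpha',\lambda'_X)=\Phi(\alpha,\lambda_X)$, and all four numbers $s'_A(t_0\pm\delta)$, $s_B'(t_0\pm\delta)$ equal $1$. By Lemma~\ref{stab}(ii) and \eqref{mono},
$$
s'_A(t_0)=\frac{\mu(A_2,B_1)}{\mu(A_1,B_1)}\le\frac{\mu(A,B^+)}{\mu(A_1,B^+)}=\frac{s_A(t_0)}{[S\cap A_1:A^+]},
$$
and similarly for $s'_B(t_0)$. Radical pairs lie in the groups $S\cap A_1$ and $S\cap B_1$. As $\mathcal R\ne0$, one of these indices exceeds $1$, for some $i$ and $t_0$. Hence $n(\alpha',\lambda_X')<n(\alpha,\lambda_X)$, a contradiction.
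\end{proof}

From now on $(\alpha,\lambda_X)$ is as in Proposition~\ref{optimal}.

\begin{Lemma}\label{dual}
Let $(v,0)$ be a null class on $W\in\cW$. There is a null class $(v',0)$ on $W^\vee$ such that, modulo $\equiv$, the map $e=v'^\dagger v$ is idempotent, $ve=v$ and $v'e^\dagger=v'$.
\end{Lemma}

\begin{proof}
We work modulo $\equiv$. By Lemma~\ref{null}, the maps $v'^\dagger v$, for $(v',s')$ null on $W^\vee$, form a left ideal of $R=\fc/\varpi_E\fc$. Write it as $Re$, with $e$ idempotent.

We claim that $(v(1-e),0)$ is radical. Let $(v'',s'')$ be null on a member of $\cW$, put $c=v''^\dagger v(1-e)$, and take $d$ as in Lemma~\ref{regular}. Then $dc=(v''d^\dagger)^\dagger v(1-e)$ lies in $Re(1-e)=0$, so $c=cdc=0$. This proves the claim, and so $v=ve$.

Choose $(v',s')$ with $v'^\dagger v=e$. After pulling back by $e^\dagger$, we have $v'=v'e^\dagger$ and $s'=es'e^\dagger$. The product of $(v',s')$ and the null pair $(vs',0)$ is $(v'+vs',0)$. Since $v^\dagger v=0$, it has the required properties.
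\end{proof}

\subsection{Crossing a wall}\label{S2.3}

In this subsection $G$ and $M$ temporarily denote groups of one of two kinds, with $W,W'\in\cW$:
\begin{itemize}
\item $G=\GL(W\oplus W')$ and $M=\GL(W)\times\GL(W')$, with $\lambda=\tilde\lambda_W\otimes\tilde\lambda_{W'}$;
\item $G=G(W\oplus X\oplus W^\vee)$ and $M=\GL(W)\times G(X)$, with $\lambda=\tilde\lambda_W\otimes\lambda_X$.
\end{itemize}
Here $\lambda$ is a representation of $K_M=K\cap M$. It is a type for a supercuspidal class, so its compact induction to $M$ has no nonzero proper Jacquet module. Hence
\begin{equation}\label{cusp}
\lambda^{K_M\cap N}=0\quad\text{for the unipotent radical $N$ of any proper parabolic of $M$.}
\end{equation}
Put $B=K\cap U_W$, and let $A$ be the opposite group. Let $\eta$ be $\eta_W\otimes\eta_{W'}$ or $\eta_W\otimes\eta_X$, and let $\tau=I(\eta)$ and $S$ be as in Lemma~\ref{stab}.

Call $a\in A$ \emph{regular} if $a=1+c$ with $\gr c$ bijective, or $a=a(v,s)$ with $\gr s$ bijective. In that case $aW$ is the graph of a map of degree $\ge0$ defined on $W'$ or $W^\vee$, and so is $a^{-1}W$. It follows that $a=b_1wb_2$, where $b_1,b_2\in B$, and $w\in K$ interchanges $W$ with $W'$ or $W^\vee$. In particular $w^{-1}Bw=A$.

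\begin{Lemma}\label{normal}
Suppose $a\in S\cap A$ is not regular and not in $A^+$. There exist $g\in(S\cap B)aA^+$ and a splitting, refining the given one, such that $\tau$ is split for it, $Y=gW$ is a sum of its terms, and $M\cap U_Y\ne1$.
\end{Lemma}

\begin{proof}
It is enough to find $b\in S\cap B$ and a suitable $Y$ with $\gr Y=\gr(baW)$. Indeed, $(ba)^{-1}Y$ is then the graph of a map of positive degree on $W$, so it equals $a^+W$ for some $a^+\in A^+$.

In the first case, write $a=1+c$, take $d$ from Lemma~\ref{regular}, and put $b=1-d$. Then $\gr(baW)=\ker(\gr c)\oplus\im(\gr c)$. Lift $dc$ and $cd$ to idempotents of the orders $\fc$ of $W$ and $W'$. This defines $Y$ and a splitting, for which $\tau$ is split by Lemma~\ref{GL}(i). Since $\gr c$ is neither zero nor bijective, $M\cap U_Y\neq1$.

In the second case, write $a=a(v,s)$. We first compute in graded spaces. By Lemmas~\ref{null} and~\ref{regular}, there is a null $d:W^\vee\to W$ with $sds=s$ and $dsd=d$. Put $u=sd$ and $f=1-ds$. The pair $(v,s^\dagger)$ is null by \eqref{law}. Multiply its pull-back $(vd,u^\dagger d)$ by $(0,\gamma-\gamma^\dagger)$, with $\gamma=(1-u^\dagger)d$. This gives an element
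$$
b_1=b\bigl(vd,\ d-d^\dagger(1-u)\bigr)\in S\cap B.
$$
For $\zeta\in\im u$ we have $b_1\zeta=a(d\zeta)$. Since $\gr W=d(\im u)\oplus\im f$, we obtain
$$
b_1^{-1}a(\gr W)=\im u\oplus\{y\xi+v\xi:\xi\in\im f\},\qquad y=1+d^\dagger v^\dagger v.
$$
The map $y$ is null. The displayed space is isotropic, so $\im(yf)\perp\im u$.

Apply Lemma~\ref{dual} to the null class $(vf,0)$, obtaining $v'$ and $e=ef$. Replacing $v'$ by $v'f^\dagger$ and $e$ by $fe$, we may assume that $e=fe=ef$ and $ve=vf$. Put $b_2=b(v'y^\dagger,0)\in S\cap B$. As $v'y^\dagger=v'(ye)^\dagger$, this element fixes $\im u$. For $\xi\in\im f$, it sends $y\xi+v\xi$ to $y(f-e)\xi+v\xi=(f-e)\xi+ve\xi$. So, with $b=b_2b_1^{-1}$,
$$
\gr(baW)=\im u\oplus\im(f-e)\oplus\im(ve).
$$

We now lift these three summands. Choose a splitting $W=Z\oplus W_0\oplus W_2$ by idempotents of $\fc$, with $\gr W_0=\im(f-e)$ and $\gr(W_0\oplus W_2)=\ker u^\dagger$. In the dual splitting, $\gr Z^\vee=\im u$.

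Next lift $e$ to an idempotent $\tilde e\in\fc$, and put $W_1=\tilde eW$ and $W_1^\vee=\tilde e^\dagger W^\vee$. Choose pairs $(v_1,s_1)$ and $(v_1',s_1')$, supported on $W_1$ and $W_1^\vee$, which lift $(ve,0)$ and $(v',0)$. We normalize the second so that $v_1'^\dagger v_1=\tilde e$. Multiplying the first pair by the pull-back of the second along $s_1$ replaces it by $(v_1+v_1's_1,\,s_1^\dagger s_1's_1)$. This at least doubles the degree of $s_1$. Renormalizing and iterating, we reach $s_1=0$ in the limit. Multiplying the second pair by $(v_1s_1',0)$, we then get $s_1'=0$ as well. So $Y_1=v_1W_1$ and $Y_1^\vee=v_1'W_1^\vee$ are isotropic, and they give a splitting $X=Y_1\oplus X'\oplus Y_1^\vee$. We put
$$
Y=Z^\vee\oplus W_0\oplus Y_1 .
$$

By Lemma~\ref{GL}(i), $\tau$ is split for every refinement in which only $W$ and $W^\vee$ are decomposed, by idempotents of $\fc$. In particular, it has nonzero vectors fixed by $K^+\cap U_{W_1}$, and likewise for $W_1^\vee$. The elements $a_1=a(v_1,0)$ and $b_1'=b(v_1',0)$ lie in $S$, and
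$$
b_1'a_1W_1=Y_1,\qquad a_1b_1'W_1^\vee=Y_1^\vee.
$$
So $\tau$ also has nonzero vectors fixed by $K^+\cap U_{Y_1}$, and likewise for $Y_1^\vee$. Apply Lemma~\ref{polar} to the splitting given by $Z,W_0,W_2,Y_1$. For $\Sigma$ take $\pm\nu_0$ and $\pm\nu_1$, where $\nu_0$ has distinct positive weights on $Z,W_0,W_2$ and is trivial on $X$, and $U_{\nu_1}=U_{Y_1}$. We conclude that $\tau$ is split.

If $Y_1\ne0$, then $G(X)\cap U_Y\ne1$, because $X$ is not a split orthogonal plane. If $Y_1=0$, then $W=Z\oplus W_0$. Here $Z\neq0$ since $a\notin A^+$, and $W_0\ne0$ since $a$ is not regular. So $\GL(W)\cap U_Y\ne1$.
\end{proof}

\begin{Proposition}\label{wall}
For every smooth representation $\cV$ of $K$, the operator $e_A$ is injective on $e_{A^+}e_Be_\lambda\cV$.
\end{Proposition}

\begin{proof}
We may assume $\cV$ is finite-dimensional and unitary. Let $\tau_-=I(\lambda)$ on the group $K_-=BK_MA^+$. By Lemma~\ref{Dat}, an element of $e_{A^+}e_Be_\lambda\cV$ has the form $y=e_{A^+}x$, where $x$ is $B$-fixed and $\tau_-$-isotypic. Suppose $e_Ay=0$. Then $e_Ax=0$, so
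$$
0=[A:A^+]\,\la e_Ax,x\ra=\sum_{a\in A/A^+}\la ay,y\ra .
$$
We show that the terms with $a\notin A^+$ vanish. This will give $y=0$.

If $a$ is regular, then $\la ay,y\ra$ is the average of $\la a'x,x\ra$ over $a'\in aA^+$. Writing $a'=b_1wb_2$, we get $\la a'x,x\ra=\la e_Bwx,x\ra=\la we_Ax,x\ra=0$.

Now suppose $a\notin A^+$ is not regular and $\la ay,y\ra\neq0$. Write $y=\sum y_{\eta'}$, according to the isotypic components for $M^+$. Since $y=e_{A^+}e_{B^+}x$, the vector $y_{\eta'}$ is $I(\eta')$-isotypic under $K^+$. The vector $ay_{\eta'}$ is again $\eta'$-isotypic, so $\la ay_{\eta'},y_{\eta'}\ra\ne0$ for some $\eta'$. Conjugating by $K_M$, we may assume $\eta'=\eta$. It follows that $a\in S$, and that $a$ intertwines the $\tau$-isotypic component $\sigma$ of $\tau_-$. This component is an irreducible representation of $S_-=S\cap K_-$.

Let $\lambda_\eta$ be the $\eta$-isotypic component of $\lambda$, so that $\lambda=\Ind_{S\cap K_M}^{K_M}\lambda_\eta$. We have $e_{A^+}\tau_-^B=\tau_-^{A^+}\simeq\lambda$. Projecting to $\sigma$ gives $e_{A^+}\sigma^{S\cap B}=\sigma^{A^+}\simeq\lambda_\eta$. Since $e_{A^+}:\sigma^{B^+}\to\sigma^{A^+}$ is bijective, we obtain
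\begin{equation}\label{fixed}
\sigma^{B^+}=\sigma^{S\cap B}\simeq\lambda_\eta .
\end{equation}

Take $g$ and $Y$ from Lemma~\ref{normal}, and put $N=M\cap U_Y$. This is the unipotent radical of a proper parabolic subgroup of $M$. As $g\in S_-aS_-$, there is a nonzero map $\phi:{}^g\sigma\to\sigma$ commuting with $S_-\cap gS_-g^{-1}$. This group contains $K^+$ and $S\cap N$.

Both representations are $\tau$-isotypic, and $e_{B^+}e_{K^+\cap U_Y}\ne0$ on $\tau$ by Lemma~\ref{polar}(ii). So there is a vector $x'\in{}^g\sigma$, fixed by $K^+\cap U_Y$, with $e_{B^+}\phi(x')\ne0$. By the $g$-conjugate of \eqref{fixed}, $x'$ is fixed by $S\cap U_Y$, and hence by $S\cap N$. Since $S\cap N$ normalizes $B^+$, it also fixes $e_{B^+}\phi(x')$. By \eqref{fixed}, we have found a nonzero vector of $\lambda_\eta$ fixed by $S\cap N$. Its average over $K_M\cap N$ in the induced representation $\lambda$ is nonzero. This contradicts \eqref{cusp}.
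\end{proof}

\subsection{$G$-covers}\label{S2.4}

We return to the groups $G$ and $M$ of the Theorem. For $t\in\bR^k$, give $V$ the norm defined by the $W_i(t_i)$, their duals, and $\alpha$. Let $K(t)$ be its stabilizer. The group $K_M=K(t)\cap M$ does not depend on $t$, and it carries the irreducible representation
$$
\lambda_M=\tilde\lambda_{W_1}\otimes\dots\otimes\tilde\lambda_{W_k}\otimes\lambda_X.
$$
Call $t$ \emph{generic} if $K(t)\cap U_\rho\subset K^+(t)$ for every $\rho$. The points at which this fails for a given $\rho$ lie on a discrete family of hyperplanes parallel to $\ker\rho$, which we call \emph{walls}. For generic $t$, put $H(t)=K_MK^+(t)$, and let $\tau(t)=I(\lambda_M)$ on this decomposed group.

Let $\cV$ be a smooth representation of $G$, and $P=MU$ a parabolic subgroup. We write $\cV(t,U)$ for the space of vectors in the $\tau(t)$-isotypic component of $\cV$ which are fixed by $H(t)\cap U$.

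\begin{Proposition}\label{jacquet}
For generic $t$, the space $\cV(t,U)$ injects into the Jacquet module $\cV_U$.
\end{Proposition}

\begin{proof}
Move $t$ along a half-line on which the groups $K(t)\cap U$ increase to $U$, and which meets no intersection of two distinct walls. Let $t_0$ be a point where it meets a wall, belonging to the rays $\pm\rho$ with $U_\rho\subset U$. Let $t_-$ and $t_+$ be generic points just before and after $t_0$. Define $A,A^+,B,B^+$ by $K(t_0)$ and $P$, with $A\subset U$. Then
$$
\cV(t_-,U)=e_{A^+}e_Be_{\lambda_M}\cV,\qquad\cV(t_+,U)=e_Ae_{B^+}e_{\lambda_M}\cV,
$$
and $e_A$ maps the first space into the second. It suffices to prove that this map is injective. For then every $e_{K(t')\cap U}$ along the half-line is injective on $\cV(t,U)$.

Suppose first that $\rho$ is simple for $P$. Let $L$ be the Levi subgroup generated by $M$ and $U_{\pm\rho}$, and let $Q=LP$. Write $A=A_QA_L$ and $B=B_QB_L$, where $A_L,B_L\subset L$ and $A_Q,B_Q$ lie in the unipotent radicals of $Q$ and its opposite. Then $A_Q,B_Q\subset K^+(t_0)$, and both are normalized by $K(t_0)\cap L$. So
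$$
\cV(t_-,U)=e_{A_L^+}e_{B_L}e_{\lambda_M}\cV',\qquad\text{where }\cV'=e_{A_Q}e_{B_Q}\cV
$$
is a representation of $K(t_0)\cap L$. On this space $e_A$ acts as $e_{A_L}$. Now $L$ is the product of a group as in \S\ref{S2.3} and the remaining factors of $M$. So Proposition~\ref{wall} gives the injectivity.

In general, choose $P'=MU'$ for which $\rho$ is simple, and put $A'=K(t_0)\cap U'$. By Lemma~\ref{polar}, a nonzero $x\in\cV(t_-,U)$ equals $e_{A^+}x'$ for a nonzero $x'\in\cV(t_-,U')$. With $A_\rho=K(t_0)\cap U_\rho$, we have $e_{A_\rho}x'=e_{A'}x'$, so
$$
e_Ax=e_Ax'=e_Ae_{A'}x'.
$$
By the first case, $e_{A'}x'$ is a nonzero element of $\cV(t_+,U')$. By Lemma~\ref{polar} again, $e_A$ is injective on that space.
\end{proof}

\begin{Lemma}\label{descent}
For generic $t$ we have $\tau(t)=\Ind_J^{H(t)}\lambda$, where $J$ is decomposed, $\lambda$ is trivial on every $J_\rho$, and
$$
J\cap M=J_1\times\dots\times J_k\times J_0,\qquad\lambda|_{J\cap M}=\lambda_1\otimes\dots\otimes\lambda_k\otimes\lambda_0,
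$$
for a pair $(J_0,\lambda_0)$ which induces $\lambda_X$.
\end{Lemma}

\begin{proof}
We follow the reduction in the proof of Lemma~\ref{polar}(i), starting from $(H(t),\tau(t))$. We claim that the choices can be made so that, at each stage $(H,\tau)$,
$$
H\cap M=\prod_{i\geq1}H_i\times H_0,\quad J_i\subset H_i,\qquad
\tau^{H\cap U}\simeq\bigotimes_{i\ge1}\Ind_{J_i}^{H_i}\lambda_i\otimes\lambda',
$$
where $\lambda'$ induces $\lambda_X$. This holds at the start. In Case 2 the group $H\cap M$ does not change, and neither does the irreducible representation $\tau^{H\cap U}$, by Mackey's formula.

Consider Case 1. The root groups commute with $Z_M$ in $\tau$, and they generate $\tau$ from $\tau^{H\cap U}$. So $Z_0$ is determined by the action of $Z_M$ on $\tau^{H\cap U}$, and it is the product of the corresponding subgroups of the factors $H_i$ and $H_0$. By Lemma~\ref{GL}(iii), its $i$-th factor lies in $H^1_{W_i}$ for $i\ge1$. That factor therefore acts by a character on the subspace $\lambda_i$ of $\Ind_{J_i}^{H_i}\lambda_i$. Choose an eigenspace of $Z_0$ with these characters on the factors $i\ge1$. Its stabilizer meets $M$ in a product which contains each $J_i$, and the claim persists by Clifford theory.

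At the last stage, the normal subgroup $R$ of $H$ generated by the $H_\rho$ acts trivially. The $i$-th component of an element of $R\cap M$ lies in $K^+(W_i)$ and acts as a scalar on $\Ind_{J_i}^{H_i}\lambda_i$. So it lies in $H^1_{W_i}\subset J_i$, by Lemma~\ref{GL}(iii). We take $(J_0,\lambda_0)=(H_0,\lambda')$ and $J=(\prod_{i\ge0}J_i)R$, and we extend $\bigotimes\lambda_i$ trivially across $R$.
\end{proof}

We can now prove the result stated in the Introduction.

\begin{Theorem}\label{main}
Suppose $\pi_0$ has a type. Then $(J_0,\lambda_0)$ is a type for $\pi_0$, and the pair $(J,\lambda)$ of Lemma~\ref{descent} is a $G$-cover of $\bigl(\prod_{i=0}^kJ_i,\bigotimes_{i=0}^k\lambda_i\bigr)$. In particular, it is a type for $[M,\pi]_G$.
\end{Theorem}

\begin{proof}
The pair $(J_0,\lambda_0)$ induces the type $\lambda_X$, so it is a type for $\pi_0$. By Lemma~\ref{descent}, conditions (i) and (ii) of \cite[Definition~8.1]{BK1} hold for every $P=MU$.

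Let $\cV$ be a smooth representation of $G$, and put $e=e_\lambda$. The operator $e_{H(t)\cap U}$ is injective on the subspace $\lambda$ of $\Ind_J^{H(t)}\lambda$, because $\lambda$ is trivial on $J\cap U$. So it embeds $e\cV$ in $\cV(t,U)$. By Proposition~\ref{jacquet}, the map $e\cV\to\cV_U$ is injective.

This implies the remaining condition (cf.~\cite{B1}), as follows. Let $z$ be a strongly $(P,J)$-positive element of the centre of $M$. On $e\cV$, the element $eze$ acts as $e_{J\cap U}z$. This is compatible with the action of $z$ on $\cV_U$, so it is injective. Taking $\cV=\mathcal H(G)e/\mathcal H(G)eze$, we see that $eze$ has a left inverse in $e\mathcal H(G)e$. The same argument, for the opposite parabolic subgroup, applies to the adjoint element $ez^{-1}e$. Hence $eze$ is invertible. Equivalently, $JzJ$ supports an invertible element of $\mathcal H(G,\lambda)$. So $(J,\lambda)$ is a cover, and it is a type by \cite[Theorem~8.3]{BK1}.
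\end{proof}

\begin{Corollary}\label{cor}
Let $p$ be arbitrary.
\begin{enumerate}
\item If $X$ has Witt index at most one, or $\pi_0$ has level zero, then $[M,\pi]_G$ has a type which is a cover. In particular, if $V$ has Witt index at most two, every non-supercuspidal Bernstein component of $G$ has a type.
\item Let $M=\GL(W)\times G_0$, with $G_0$ anisotropic. For every maximal simple type $(J_W,\lambda_W)$ in $\GL(W)$ and every character $\chi$ of $G_0$, the pair $(J_W\times G_0,\lambda_W\otimes\chi)$ has a $G$-cover.
\item If every irreducible supercuspidal representation of every classical group over $F_0$ has a type, then so does every Bernstein component of every such group.
\end{enumerate}
\end{Corollary}

\begin{proof}
A representation of $G_0$ which is compactly induced from a compact open subgroup has a type. The representation $\pi_0$ is of this form trivially if $G_0$ is compact, by \cite{W} if $G_0$ has relative rank one, and by \cite{Mo,MP} in level zero. This gives (i). In (ii), a type for $\chi$ induces a multiple of $\chi$, with multiplicity one by Frobenius reciprocity. So it must be $(G_0,\chi)$. Part (iii) is immediate.
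\end{proof}

\begin{Remarks}\rm
\begin{enumerate}
\item For $p$ odd, every $\pi_0$ has a type \cite{S,MS}, and Theorem~\ref{main} gives another proof of the existence of covers in \cite{MS}. For $p=2$, it applies to any compactly induced $\pi_0$, for instance to those constructed in \cite{FS}.
\item The argument does not describe the groups $J\cap U$ in terms of strata, and we have not computed the parameters of $\mathcal H(G,\lambda)$.
\end{enumerate}
\end{Remarks}

\end{document}
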